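\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}

\begin{document}

\title{{\bf Concavity and symplectic flows via Stokes' theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a compact, connected symplectic $2n$-manifold carries commuting
effective symplectic actions of an $(n-2)$-torus $T$ and of a $2$-torus with
symplectic orbits. Lin and Pelayo proved that the $T$-action is Hamiltonian as
soon as it has a fixed point, and that its Duistermaat--Heckman function is then
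log-concave. We give a short proof of both theorems. Each follows from one
application of Stokes' theorem on a regular level set, together with the sign of
a product of two weights. The proof shows that the Duistermaat--Heckman function
is concave, and it includes the complexity one theorems of McDuff, Kim and
Cho--Kim as special cases.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a compact, connected symplectic manifold of dimension $2n$.
This paper gives an elementary proof of two theorems of Lin and Pelayo \cite{LP}
about torus actions on $M$. The first says that a fixed point forces certain
actions to be Hamiltonian. The second says that their Duistermaat--Heckman
functions are log-concave.

A symplectic circle action with a fixed point is Hamiltonian if it preserves a
K\"ahler structure (Frankel \cite{Fr}) or if $\dim M=4$ (McDuff \cite{Mc}). In
dimension six this fails \cite{Mc}, even when the fixed points are isolated
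(Tolman \cite{To}). It holds again in the presence of a further symmetry.

\begin{theorem}[Lin--Pelayo]\label{six}
If $\dim M=6$, an effective symplectic circle action with a fixed point is
Hamiltonian whenever it commutes with an effective symplectic action of a
$2$-torus whose orbits are symplectic.
\end{theorem}

\subsection*{Actions commuting with a torus with symplectic orbits}

We work under the following hypothesis, in which $r\ge 0$ is an integer.
\begin{itemize}
\item[(H)] A torus $T$ of dimension $k=n-r-1$ and a torus $S$ of dimension $2r$
each act effectively and symplectically on $M$. The two actions commute, and the
orbits of $S$ are symplectic.
\end{itemize}
The setting of \cite{LP} is $r=1$. The proof is the same for every $r$.

\begin{theorem}\label{ham}
Assume {\rm(H)}. If $T$ has a fixed point, then the $T$-action is Hamiltonian.
\end{theorem}

For $r=1$ this is \cite[Theorem 1.3]{LP}, and Theorem \ref{six} is the case
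$r=1$, $n=3$.

\subsection*{Concavity of Duistermaat--Heckman densities}

Suppose that the $T$-action has a momentum map $\mu\colon M\to\ft^*$. Its image
$\Delta$ is a convex polytope \cite{At,GS}. The \emph{Duistermaat--Heckman
function} \cite{DH} is the density, with respect to Lebesgue measure, of the
push-forward of $\omega^n/n!$ by $\mu$. A density is determined up to a null set,
and we take the version that is continuous on the interior of $\Delta$; its
existence is part of what we prove.

\begin{theorem}\label{conc}
Assume {\rm(H)}, and let the $T$-action be Hamiltonian. Then its
Duistermaat--Heckman function is positive and concave on the interior of
$\Delta$. In particular, it is log-concave.
\end{theorem}

For $r=1$ the last assertion is \cite[Theorem 1.4]{LP}. Log-concavity holds for
K\"ahler actions (Graham \cite{Gr}) and fails for some circle actions in
dimension six (Karshon \cite{Ka}).

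\subsection*{Complexity one actions and earlier proofs}

The proof in \cite{LP} uses the structure theory of actions with symplectic orbits
to put K\"ahler structures on reduced spaces. It then applies the Hodge--Riemann
relations, a wall-crossing formula and symplectic cutting.

The case $r=0$ follows from the case $r=1$ on multiplying by a $2$-torus, so any
proof of the theorems of \cite{LP} must cover it. For $r=0$, Theorem \ref{ham} is
due to Kim \cite{Kim}. He argues by induction on $n$, using the stabilizer
stratification, a theorem on fundamental groups of Hamiltonian manifolds, and an
orbifold version of McDuff's theorem. For $r=0$, log-concavity is due to Cho and
Kim \cite{CK}, who use the Duistermaat--Heckman theorem, cutting, and the
localization formula for orbifolds; concavity is recorded in
\cite[Proposition 2.59]{CSS}. Henigman and Karshon \cite{HK} recently used
log-concavity to prove a strengthening of Kim's theorem.

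We use none of these results. Besides calculus on manifolds and basic facts on
convex functions, the proof needs Sard's theorem, the equivariant Darboux theorem
at a fixed point, and the Morse--Bott description of sublevel sets. Like
\cite{Kim,CK}, we pass to a regular level set $L$ for a hyperplane in $\ft$. On
$L$ we construct functions $\rho\ge0$ and $Q$ with
\[
\int_L e^{-t\rho}\,Q\,dm=0\qquad\text{for all }t>0 .
\]
At a zero of $\rho$, the value of $Q$ is four times the product of two weights.
If the action has a fixed point and is not Hamiltonian, we can choose $L$ so that
$\rho$ has zeros and $Q$ is negative at all of them. The identity then fails for
large $t$, which proves Theorem \ref{ham}. The same identity with a test function
inserted proves Theorem \ref{conc}.

\paragraph{Structure of the paper.}
Section \ref{pre} contains two standard lemmas, with proofs. Section \ref{sec3}
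proves the identity and Theorem \ref{conc}, and Section \ref{sec4} proves Theorem
\ref{ham}. Section \ref{sec5} lists consequences, and Section \ref{sec6} records
the sources of the ideas.

\section{Symplectic torus actions}\label{pre}

We assume (H) throughout, with $k\ge1$, as there is nothing to prove for $k=0$.
We also assume that $T$ has a fixed point. In Theorem \ref{conc} this is
automatic: maximize $\langle\mu,\xi\rangle$ for a $\xi$ that generates a dense
subgroup of $T$.

An element of the Lie algebra $\ft\oplus\fs$ of $T\times S$ and its vector field
are denoted by the same letter. For a subspace $\mathfrak a$ of $\ft\oplus\fs$ we
write $\mathfrak a\cdot x\subset T_xM$ for the space of values at $x$.
\emph{Invariant} means $(T\times S)$-invariant. A momentum map satisfies
$d\langle\mu,\xi\rangle=\iota_\xi\omega$.

\subsection*{The symplectic form along the orbits}

\begin{lemma}\label{const}
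For $\xi,\eta\in\ft\oplus\fs$ the function $\omega(\xi,\eta)$ is constant. The
resulting bilinear form vanishes when $\xi\in\ft$ and is nondegenerate on $\fs$.
\end{lemma}

\begin{proof}
The form $\iota_\xi\omega$ is closed and invariant, so
$d\iota_\eta\iota_\xi\omega=0$ by Cartan's formula. If $\xi\in\ft$, evaluate the
constant at a fixed point of $T$. A nonzero $\xi\in\fs$ is nonzero at some point,
and the $S$-orbit of that point is symplectic, so $\omega(\xi,\eta)\neq0$ for some
$\eta\in\fs$.
\end{proof}

Choose a symplectic basis $Y_1,Y_1',\dots,Y_r,Y_r'$ of $\fs$ and put
\[
\sigma:=\omega-\sum_{i=1}^r\iota_{Y_i}\omega\wedge\iota_{Y_i'}\omega .
\]
This form is closed and invariant. By Lemma \ref{const},
\begin{equation}\label{sigma}
\iota_Y\sigma=0\quad(Y\in\fs),\qquad
\iota_\xi\sigma=\iota_\xi\omega\quad(\xi\in\ft).
\end{equation}

Let $\Sigma\subset M$ be the set of points at which some nonzero $\xi\in\ft$
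vanishes. It is the union of the fixed sets of the countably many circles in $T$.
Since $T$ acts effectively and $M$ is connected, each of these sets has positive
codimension. Hence $\Sigma$ has measure zero.

\subsection*{Local extrema}

The equivariant Darboux theorem \cite{GSbook} says that near a fixed point $x$, a
symplectic action of a torus is equivariantly symplectomorphic to its
linearization on $T_xM\cong\C^n$. If the weights are $\lambda_1,\dots,\lambda_n$,
then for $\xi$ in the Lie algebra of that torus the local primitives of
$\iota_\xi\omega$ are
\begin{equation}\label{darboux}
\mathrm{const}-\tfrac12\sum_j\lambda_j(\xi)\,|z_j|^2 .
\end{equation}
This applies at any zero of any $\xi\in\ft$, with the closure of $\exp(\R\xi)$ as
the torus.

The next lemma is due to Atiyah \cite{At} in the exact case and to McDuff
\cite[proof of Lemma 2]{Mc} in general. It holds for tori of any dimension.

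\begin{lemma}\label{extr}
Let $\xi\in\ft$, and suppose that the periods of $\iota_\xi\omega$ form a discrete
subgroup of $\R$. If a local primitive of $\iota_\xi\omega$ has a local extremum
at $x$, then $\iota_\xi\omega$ is exact, and its primitives have a global extremum
at $x$.
\end{lemma}

\begin{proof}
Let $\widetilde M$ be the smallest connected cover of $M$ on which
$\iota_\xi\omega$ has a primitive $h$. The cover is trivial or infinite cyclic,
and $h\colon\widetilde M\to\R$ is proper. By \eqref{darboux}, $h$ is a Morse--Bott
function with even indices. We may assume that it has a local minimum over $x$.

When $s$ crosses a critical value, $\{h\le s\}$ changes up to homotopy by the
attachment of the negative disc bundles of the critical components \cite{Bo}. A
bundle of rank $0$ creates a new component. A bundle of rank at least $2$ has
connected boundary, so it is attached to a single component. Thus components never
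merge. Every path in the connected manifold $\widetilde M$ lies in some sublevel
set, so each regular sublevel set has at most one component. Therefore the local
minimum, which creates a component, is global. A nontrivial deck transformation
would shift $h$ by a nonzero constant, so the cover is trivial.
\end{proof}

\section{Proof of Theorem \ref{conc}}\label{sec3}

The first three subsections do not assume that the action is Hamiltonian. They are
used again in Section \ref{sec4}.

\subsection*{Level set ingredients}

Let $\fh\subset\ft$ be a hyperplane with basis $X_1,\dots,X_{k-1}$, and fix
$X\in\ft\setminus\fh$. Suppose that $\nu=(\nu_1,\dots,\nu_{k-1})$ is a map from
$M$ to $\R^{k-1}$ or to $(\R/\Z)^{k-1}$ with $d\nu_j=\iota_{X_j}\omega$. It is
invariant by Lemma \ref{const}. Let $L$ be a regular level set of $\nu$. It is a
compact invariant manifold without boundary, and $L=M$ if $k=1$.

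Put $\fk:=\fh\oplus\fs$. By Lemma \ref{const}, an element of $\ft\oplus\fs$ that
vanishes at some point lies in $\ft$. By regularity, no nonzero element of $\fh$
vanishes at a point of $L$. So $\fk$ acts on $L$ without zeros. For $x\in L$, let
$E_x$ be the orthogonal complement of $\fh\cdot x$ in $(\fk\cdot x)^\omega$ with
respect to an invariant metric. The kernel of $\omega$ on $(\fk\cdot x)^\omega$ is
$\fh\cdot x$. Hence $E$ is an invariant vector bundle on which $\sigma=\omega$ is
nondegenerate, and
\[
T_xL=(\fh\cdot x)^\omega=\fk\cdot x\oplus E_x,\qquad
\operatorname{rank}E=2n-2(k-1)-2r=4 .
\]

Call a form on $L$ \emph{basic} if it is invariant and is annihilated by
$\iota_\eta$ for all $\eta\in\fk$. Basic forms are preserved by $d$, $\iota_X$ and
products, and they vanish in degrees above $4$. By \eqref{sigma}, the restriction
of $\sigma$ to $L$ is basic, and so is
$\alpha:=\iota_X\sigma=\iota_X\omega|_L$.

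Let $\theta_1,\theta_2,\dots$ be the invariant $1$-forms on $L$ that vanish on $E$
and are dual to the basis $X_j,Y_i,Y_i'$ of $\fk$. Let $\Theta$ be their product.
The volume form
\[
dm:=\tfrac12\,\sigma^2\wedge\Theta
\]
orients $L$ and defines a positive measure $m$. Each $d\theta_i$ is basic, so
$\gamma\wedge d\theta_i=0$ for every basic $3$-form $\gamma$. Stokes' theorem
gives
\begin{equation}\label{stokes}
\int_Ld\gamma\wedge\Theta=\int_Ld(\gamma\wedge\Theta)=0 .
\end{equation}

Choose an invariant $\sigma$-compatible complex structure $J$ on $E$. Let $g$ be
the symmetric tensor on $L$ that equals $\sigma(\cdot,J\cdot)$ on $E$ and has
kernel $\fk\cdot x$ at each $x$. Define a basic $1$-form $\zeta$ and functions
$\rho,P,Q$ on $L$ by
\[
\zeta:=g(X,\cdot),\qquad \rho:=g(X,X)\ge0,\qquad
\sigma\wedge d\zeta=P\,\sigma^2,\qquad (d\zeta)^2=Q\,\sigma^2 .
\]
Then $\rho(x)=0$ if and only if $X(x)\in\fk\cdot x$, that is, if and only if some
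$\xi\in X+\fh$ vanishes at $x$. Such a $\xi$ spans the stabilizer of $x$ in $\ft$,
because that stabilizer meets $\fh$ trivially. In particular
$\{\rho=0\}=L\cap\Sigma$.

\subsection*{The integral identity}

\begin{proposition}\label{ident}
Let $u,u',u''$ be smooth invariant functions on $L$ with $du=u'\alpha$ and
$du'=u''\alpha$. Then for every $t\ge0$,
\begin{equation}\label{main}
\int_Lu''\,dm=\int_Le^{-t\rho}\big(u''+2tPu'+t^2Qu\big)\,dm .
\end{equation}
\end{proposition}

\begin{proof}
On basic forms, $D:=d-\iota_X$ is an odd derivation with $D^2=0$. The form
$U:=u+u'\sigma+\frac12u''\sigma^2$ satisfies
\[
DU=(du-u'\alpha)+(du'-u''\alpha)\wedge\sigma=0,
\]
since the term of degree $5$ vanishes. Also $D\zeta=d\zeta-\rho$, and
\[
e^{tD\zeta}=e^{-t\rho}\big(1+t\,d\zeta+\tfrac12t^2(d\zeta)^2\big)
\]
is $D$-closed. Therefore
\[
\frac{\partial}{\partial t}\big(e^{tD\zeta}\wedge U\big)
=D\big(\zeta\wedge e^{tD\zeta}\wedge U\big).
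\]
The degree $4$ part of the right side is $d$ of a basic $3$-form. The degree $4$
part of $e^{tD\zeta}\wedge U$ is
$\frac12e^{-t\rho}(u''+2tPu'+t^2Qu)\,\sigma^2$. By \eqref{stokes}, the right side
of \eqref{main} is independent of $t$. At $t=0$ it equals the left side.
\end{proof}

\subsection*{The sign of $Q$}

\begin{lemma}\label{sign}
Let $\xi\in X+\fh$ vanish at $x\in L$. Then $Q(x)<0$, unless the local primitives
of $\iota_\xi\omega$ on $M$ have a local extremum at $x$.
\end{lemma}

\begin{proof}
The linearization $A$ of $\xi$ at $x$ preserves $E_x$ and is skew-Hermitian on it.
Choose unitary coordinates $z_j=x_j+iy_j$ on $E_x$ in which
$A=\operatorname{diag}(ia,ib)$. We have $\zeta=g(\xi,\cdot)$ on $L$ and
$\xi(x)=0$, so $d\zeta_x(e,e')=g(Ae,e')-g(Ae',e)$. Thus, on $E_x$,
\[
\sigma=dx_1\wedge dy_1+dx_2\wedge dy_2,\qquad
d\zeta=2a\,dx_1\wedge dy_1+2b\,dx_2\wedge dy_2 ,
\]
and $Q(x)=4ab$.

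The linearized flow of $\xi$ is trivial on $\fk\cdot x=T_xL/E_x$, because the
group is abelian. It is trivial on $T_xM/T_xL$, because $\nu$ is invariant. As it
lies in a compact group, it is trivial on $T_xM/E_x\cong E_x^\omega$. So the
weights of $\xi$ on $T_xM$ are $a,b,0,\dots,0$. If $ab\ge0$, then \eqref{darboux}
has an extremum at the origin.
\end{proof}

\subsection*{Last step in the proof of Theorem \ref{conc}}

\begin{proof}[Proof of Theorem \ref{conc}]
The map $\mu$ is a submersion off the null set $\Sigma$, so the push-forward of
$\omega^n/n!$ has a density $f\ge0$. We claim that for every nonzero $v\in\ft^*$
and every smooth $\phi$ with compact support in the interior of $\Delta$,
\begin{equation}\label{weak}
\int_{\ft^*}f\,\partial_v^2(\phi^2)
=\int_M\big(\partial_v^2(\phi^2)\circ\mu\big)\,\frac{\omega^n}{n!}\le0 .
\end{equation}

Take $\fh=\ker v$, choose $X$ with $v(X)=1$, and put
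$\nu_j=\langle\mu,X_j\rangle$. Along a regular level set,
\[
\omega^n/n!=\pm\,dm\wedge d\nu_1\wedge\dots\wedge d\nu_{k-1}.
\]
Indeed, both sides take the value $\pm1$ on a symplectic basis of $T_xM$ that
extends a symplectic basis of $E_x$ together with the vectors $Y_i,Y_i',X_j$. By
the theorems of Sard and Fubini, an integral over $M$ can therefore be computed by
integrating against $dm$ over the regular level sets $L$, and then over the
values of $\nu$. Moreover, $m(L\cap\Sigma)=0$ for almost every $L$.

Fix such an $L$. On it $d\mu=v\,\alpha$, so Proposition \ref{ident} applies to
\[
u=w^2,\qquad u'=2ww',\qquad u''=\partial_v^2(\phi^2)\circ\mu,
\qquad\text{where } w=\phi\circ\mu,\quad w'=(\partial_v\phi)\circ\mu .
\]
These functions vanish off the compact set
$K:=L\cap\mu^{-1}(\operatorname{supp}\phi)$. Since $\mu(K)$ lies in the interior
of $\Delta$, no function $\langle\mu,\xi\rangle$ with $\xi\ne0$ has a global
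extremum at a point of $K$. By Lemmas \ref{extr} and \ref{sign}, $Q<0$ on
$K\cap\{\rho=0\}$. By compactness there is a $\delta>0$ with $Q\le-\delta$ on
$K\cap\{\rho\le\delta\}$. On that set, completing the square gives
\[
2tPu'+t^2Qu\le4(Pw')(tw)-\delta(tw)^2\le4(Pw')^2/\delta .
\]
On $\{\rho\ge\delta\}$, the function $(1+t)^2e^{-t\rho/2}$ is bounded uniformly in
$t\ge0$. So the integrand on the right of \eqref{main} is at most $Ce^{-t\rho/2}$,
with $C$ independent of $t$. Letting $t\to\infty$,
\[
\int_Lu''\,dm\le C\,m(L\cap\Sigma)=0 .
\]
This proves \eqref{weak}.

Now take the standard rescalings $\phi_\varepsilon$ of a bump function, supported
in the $\varepsilon$-ball and with $\int\phi_\varepsilon^2=1$. By \eqref{weak},
the smooth function $f*\phi_\varepsilon^2$ is concave on the convex set of points
at distance more than $\varepsilon$ from the complement of $\Delta$. These
functions tend to $f$ almost everywhere as $\varepsilon\to0$. Concave functions on
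an open convex set that have finite limits on a dense subset converge everywhere
to a concave function \cite[Theorem 10.8]{Ro}. Hence, after a change on a null
set, $f$ is concave on the interior of $\Delta$. There it is nonnegative and not
identically zero, so it is positive, and $\log f$ is concave.
\end{proof}

\section{Proof of Theorem \ref{ham}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{ham}]
Suppose that the action is not Hamiltonian, so that
\[
\ft_0:=\{\xi\in\ft\mid\iota_\xi\omega\text{ is exact}\}
\]
is a proper subspace of $\ft$. We reach a contradiction in three steps.

\medskip\noindent{\bf Step 1.}
We choose $\fh$ and $\nu$. By averaging, every class in $H^2(M;\R)$ has an
invariant representative. So an arbitrarily small invariant closed perturbation of
$\omega$ has a rational class. A small perturbation is still symplectic on $M$ and
on the $S$-orbits, and a nonzero period of a form $\iota_\xi\omega$ remains
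nonzero. After rescaling, we may thus assume that $[\omega]$ is integral.

If $\xi$ lies in the lattice $\Lambda:=\ker(\exp\colon\ft\to T)$, the periods of
$\iota_\xi\omega$ are integrals of $\omega$ over the tori swept out by loops, so
they are integers. Hence $\ft_0$ is defined by equations that are integral on
$\Lambda$. We can therefore choose a hyperplane $\fh\supset\ft_0$ with a basis
$X_1,\dots,X_{k-1}$ in $\Lambda$. Integrating the forms $\iota_{X_j}\omega$ gives
a map $\nu\colon M\to(\R/\Z)^{k-1}$ as in Section \ref{sec3}.

\medskip\noindent{\bf Step 2.}
We find a regular level set $L$ that meets $\Sigma$. Take Darboux coordinates as
in \eqref{darboux} at a fixed point of $T$. The weights $\lambda_j$ span $\ft^*$,
since $\Sigma$ has no interior. Number them so that
$\lambda_1,\dots,\lambda_{k-1}$ restrict to a basis of $\fh^*$. These $k-1$
weights have a common nonzero kernel in $\ft$, so the part of the chart where
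$z_k=\dots=z_n=0$ lies in $\Sigma$. By \eqref{darboux}, its image under $\nu$ has
nonempty interior. By Sard's theorem this image contains a regular value. Let $L$
be the corresponding level set. Then $\rho$ has a zero on $L$.

\medskip\noindent{\bf Step 3.}
Let $x\in L$ be any zero of $\rho$, and let $\xi\in X+\fh$ vanish at $x$. Since
$\xi$ spans the Lie algebra of the stabilizer of $x$ in $T$, it is a real multiple
of an element of $\Lambda$. So $\iota_\xi\omega$ has discrete periods. It is not
exact, because $\xi\notin\fh$ and $\fh\supset\ft_0$. Lemmas \ref{extr} and
\ref{sign} give $Q(x)<0$.

By compactness there is a $\delta>0$ with $Q\le-\delta$ on $\{\rho\le\delta\}$.
Proposition \ref{ident} with $u=1$ and $u'=u''=0$ gives, for all $t>0$,
\[
0=\int_Le^{-t\rho}Q\,dm
\le-\delta\,e^{-t\delta/2}\,m\big(\{\rho<\delta/2\}\big)
+e^{-t\delta}\int_L|Q|\,dm .
\]
The open set $\{\rho<\delta/2\}$ is nonempty by Step 2, so the right side is
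negative for large $t$. This is the desired contradiction.
\end{proof}

\section{Consequences of the main results}\label{sec5}

Taking $r=0$ gives the complexity one theorems.

\begin{corollary}[McDuff \cite{Mc}, Kim \cite{Kim}, Cho--Kim \cite{CK}]
An effective symplectic action of an $(n-1)$-torus on a compact, connected
symplectic $2n$-manifold is Hamiltonian if it has a fixed point. Its
Duistermaat--Heckman function is then concave, and hence log-concave, on the
interior of the momentum polytope.
\end{corollary}

Pr\'ekopa \cite{Pr} proved that a measure $p$ with log-concave density on a real
vector space satisfies $p(sA+(1-s)B)\ge p(A)^s\,p(B)^{1-s}$ for all convex sets
$A,B$ and $0<s<1$. So we also recover the statement on measures in \cite{LP}.

\begin{corollary}
Under the hypotheses of Theorem \ref{conc}, the Duistermaat--Heckman measure is
log-concave.
\end{corollary}

\section{Final remarks}\label{sec6}

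\subsection*{Sources of the argument}

The perturbation to an integral form and the circle-valued momentum maps come from
McDuff \cite{Mc}. The constancy in Lemma \ref{const} is well known; see Benoist
\cite{Be}. Kim \cite{Kim} and Cho and Kim \cite{CK} cut down to four transverse
dimensions by a generic level set, and they work on the quotient orbifold.

The deformation $e^{tD\zeta}$ is the one in Bismut's proof \cite{Bi} of the
Atiyah--Bott--Berline--Vergne localization formula; see \cite[Section 7.2]{BGV}.
Localization for basic forms is developed in \cite{GNT,LS}, and basic forms
replace orbifolds in \cite{HK} as well. Tolman and Weitsman \cite{TW} used
localization to detect Hamiltonian actions, and the class $1$ is localized in
\cite{CK}. For a closed oriented $4$-manifold, the fact that the fixed points of a
circle action cannot all have weights of opposite signs is
\cite[Proposition 3.22]{MN}.

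The simplification comes from three choices. First, the fixed point contributions
are never evaluated; only the sign of $Q$ is used, so no model of a neighborhood
of $L\cap\Sigma$ is needed. Second, the choice $\fh\supset\ft_0$ excludes all
extremal points from $L$ at once, which replaces the induction in \cite{Kim}.
Third, testing against squares proves concavity on the whole interior of $\Delta$,
with no separate treatment of chambers and walls.

\subsection*{The role of the torus $S$}

The torus $S$ serves only to make $E$ have rank four. With two weights, the
absence of an extremum determines the sign of their product. With three weights it
does not, and the six-dimensional examples of \cite{Mc} and \cite{Ka} show that
both theorems fail for actions of complexity two if $S$ is omitted.

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, Convexity and commuting Hamiltonians,
\emph{Bull. London Math. Soc.} 14 (1982), 1--15.

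\bibitem{Be} Y. Benoist, Actions symplectiques de groupes compacts,
\emph{Geom. Dedicata} 89 (2002), 181--245.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne,
\emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{Bi} J.-M. Bismut, Localization formulas, superconnections, and the index
theorem for families, \emph{Comm. Math. Phys.} 103 (1986), 127--166.

\bibitem{Bo} R. Bott, Nondegenerate critical manifolds,
\emph{Ann. of Math.} 60 (1954), 248--261.

\bibitem{CSS} I. Charton, S. Sabatini and D. Sepe, Compact monotone tall
complexity one $T$-spaces, arXiv:2307.04198.

\bibitem{CK} Y. Cho and M. K. Kim, Log-concavity of complexity one Hamiltonian
torus actions, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 845--848.

\bibitem{DH} J. J. Duistermaat and G. J. Heckman, On the variation in the
cohomology of the symplectic form of the reduced phase space,
\emph{Invent. Math.} 69 (1982), 259--268.

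\bibitem{Fr} T. Frankel, Fixed points and torsion on K\"ahler manifolds,
\emph{Ann. of Math.} 70 (1959), 1--8.

\bibitem{GNT} O. Goertsches, H. Nozawa and D. T\"oben, Localization of
Chern--Simons type invariants of Riemannian foliations, arXiv:1508.07973.

\bibitem{Gr} W. Graham, Logarithmic convexity of push-forward measures,
\emph{Invent. Math.} 123 (1996), 315--322.

\bibitem{GS} V. Guillemin and S. Sternberg, Convexity properties of the moment
mapping, \emph{Invent. Math.} 67 (1982), 491--513.

\bibitem{GSbook} V. Guillemin and S. Sternberg,
\emph{Symplectic Techniques in Physics}, Cambridge University Press, 1984.

\bibitem{HK} R. Henigman and Y. Karshon, Symplectic torus actions with
non-contractible orbits, arXiv:2607.21159.

\bibitem{Ka} Y. Karshon, Example of a non-log-concave Duistermaat--Heckman
measure, \emph{Math. Res. Lett.} 3 (1996), 537--540.

\bibitem{Kim} M. K. Kim, Frankel's theorem in the symplectic category,
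\emph{Trans. Amer. Math. Soc.} 358 (2006), 4367--4377.

\bibitem{LP} Y. Lin and \'A. Pelayo, Log-concavity and symplectic flows,
\emph{Math. Res. Lett.} 22 (2015), 501--527. Theorem numbers refer to the July
2012 preprint, arXiv:1207.1335.

\bibitem{LS} Y. Lin and R. Sjamaar, Cohomological localization for transverse Lie
algebra actions on Riemannian foliations, arXiv:1806.01908.

\bibitem{MN} A. Marinkovi\'c and K. Niederkr\"uger-Eid, Symplectic circle actions
on manifolds with contact type boundary, arXiv:2203.08288.

\bibitem{Mc} D. McDuff, The moment map for circle actions on symplectic manifolds,
\emph{J. Geom. Phys.} 5 (1988), 149--160.

\bibitem{Pr} A. Pr\'ekopa, On logarithmic concave measures and functions,
\emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis},
Princeton University Press, 1970.

\bibitem{To} S. Tolman, Non-Hamiltonian actions with isolated fixed points,
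\emph{Invent. Math.} 210 (2017), 877--910.

\bibitem{TW} S. Tolman and J. Weitsman, On semifree symplectic circle actions with
isolated fixed points, \emph{Topology} 39 (2000), 299--309.

\end{thebibliography}

\end{document}
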